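\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{nonsec}[equation]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Bn}{\mathbb{B}^n}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\Idk}{{\rm Id}_K}

\title[Asymptotically sharp displacement bounds]{Asymptotically sharp displacement bounds for quasiconformal mappings with identity boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Teichm\"uller's displacement problem asks how far a $K$-quasiconformal self-map of a domain can move a point while fixing the boundary. We show that for the unit ball of $\Rn$ the largest hyperbolic displacement lies between $\pi\sinh(n^{-1}\log K)$ and $C_n$ times this quantity, where $C_n<2.01$ and $C_n\to1$. We also give an upper bound which is asymptotically sharp as $K\to\infty$ in every dimension. This improves results of Vuorinen and Zhang for the ball and for convex domains, and answers a question of Manojlovi\'c and Vuorinen. In terms of the linear dilatation $H$, the largest displacement has exact order $H^{1-1/n}$. This disproves a conjecture of Anderson and Vamanamurthy for all $n\ge3$.
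\end{abstract}

\maketitle

\section{Introduction}

A quasiconformal map which fixes the boundary of a ball cannot move an interior point far unless its dilatation is large. The problem of making this precise goes back to Teichm\"uller \cite{t}. For a domain $D\subsetneq\Rn$, $n\ge2$, write $\Idk(\partial D)$ for the class of $K$-quasiconformal maps $f:\Rn\to\Rn$ which are the identity outside $D$. Here $K$ bounds the maximal dilatation, as in \cite{va}. With $\rho_{\Bn}$ the hyperbolic metric of the unit ball, put
$$
\Delta_n(K)=\sup\{\rho_{\Bn}(x,f(x)):\ f\in\Idk(\partial\Bn),\ x\in\Bn\}.
$$

In the plane the answer is known. By Teichm\"uller \cite{t} and Krzy\.z \cite{k},
$$
\tanh\frac{\Delta_2(K)}2=\mu^{-1}\left(\log\frac{\sqrt K+1}{\sqrt K-1}\right),
$$
where $\mu$ is the modulus of the planar Gr\"otzsch ring. In space, Anderson and Vamanamurthy \cite{av} treated maps with an extra symmetry. Vuorinen \cite{vu84} proved an estimate of the form $\Delta_n(K)\le C(n)K^{1/n}$. A bound which tends to $0$ as $K\to1$ was found by Manojlovi\'c and Vuorinen \cite{mv}. Vuorinen and Zhang then obtained the following bound, in which $\varphi_{K,n}$ is the distortion function of the quasiconformal Schwarz lemma \cite{vu88}.

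\begin{theorem}\label{vzthm}\cite[Theorem 1.2]{vz}
For $n\ge2$ and $K\ge1$,
$$
\Delta_n(K)\le B_n(K):=\log\frac{1-\varphi_{1/K,n}(1/2)}{\varphi_{1/K,n}(1/2)}.
$$
\end{theorem}

Later work, such as \cite{zr}, covers wider classes of domains without aiming at sharp constants. Our first result has the right dependence on both $K$ and $n$.

\begin{theorem}\label{main}
For every $n\ge2$ there is a number $\kappa_n$, with
$$
1<\kappa_n\le\min\left\{\frac\pi2,\ 1+\frac1{\sqrt{n-1}}\right\},\qquad \kappa_2=\frac\pi2,
$$
such that for all $K\ge1$
\begin{equation}\label{twosided}
\frac\pi2\left(K^{1/n}-\frac1{K^{1/n}}\right)\le\Delta_n(K)\le
\frac\pi2\left(\kappa_nK^{1/n}-\frac1{\kappa_nK^{1/n}}\right).
\end{equation}
The constant $\kappa_n$ is best possible:
\begin{equation}\label{limit}
\lim_{K\to\infty}\frac{\Delta_n(K)}{K^{1/n}}=\frac\pi2\,\kappa_n .
\end{equation}
\end{theorem}

The number $\kappa_n$ is defined in Section 2 by an extremal problem for two functions on a plane triangle. The upper bound in \eqref{twosided} does not vanish at $K=1$, but it implies one that does.

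\begin{theorem}\label{uniform}
There are constants $C_n<2.01$, with $C_n=1+O(n^{-1/3})$, such that for all $n\ge2$ and $K\ge1$
$$
\pi\sinh\frac{\log K}n\le\Delta_n(K)\le C_n\,\pi\sinh\frac{\log K}n .
$$
In particular, $\lim_{n\to\infty}n\Delta_n(K)=\pi\log K$ for each fixed $K$.
\end{theorem}

Manojlovi\'c and Vuorinen \cite[Section 1]{mv} asked whether, for fixed $K$, the maps in $\Idk(\partial\Bn)$ approach the identity as $n\to\infty$. They attribute the expectation of such behavior to \cite[Open problem 9, p.~478]{avv}. Theorem \ref{uniform} answers the question affirmatively, with the exact rate. By contrast, $B_n(K)\ge\log K$ in every dimension, see Remark \ref{compare}.

For convex domains and $K$ near $1$, a bound of order $(K-1)^{1/2}$ in the distance ratio metric $j_D$ is given in \cite[Theorem 1.7]{vz}. We find that the sharp bound for convex domains is the same as for the ball.

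\begin{theorem}\label{convex}
If $D\subsetneq\Rn$ is a convex domain, $f\in\Idk(\partial D)$ and $x\in D$, then
$$
j_D(x,f(x))\le\Delta_n(K)\le2.01\,\pi\sinh\frac{\log K}n .
$$
The first inequality is sharp when $D$ is a half-space.
\end{theorem}

The result of Anderson and Vamanamurthy is stated for the linear dilatation $H(f)$. Under their symmetry hypothesis it gives the planar bound $\rho_{\Bn}(0,f(0))\le\Delta_2(H(f))$. They conjectured that the hypothesis is unnecessary (\cite[p.~2]{av}; see \cite[Section 1]{mv}). Since $\Delta_2(H)\le\frac{\pi^2}4H^{1/2}$, the next theorem shows that the conjecture fails in every dimension $n\ge3$.

\begin{theorem}\label{linear}
Let $n\ge3$. Every quasiconformal map $f:\Rn\to\Rn$ which is the identity outside $\Bn$ satisfies
$$
\rho_{\Bn}(0,f(0))\le\frac\pi2\,\kappa_n\,H(f)^{1-1/n}.
$$
There is $a_n>0$ such that, for every sufficiently large $H$, some such map has $H(f)\le H$ and $\rho_{\Bn}(0,f(0))\ge a_nH^{1-1/n}$.
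\end{theorem}

We do not determine $\Delta_n(K)$ exactly for fixed $n\ge3$ and $K>1$, and we have no closed formula for $\kappa_n$ when $n\ge3$. Since $\kappa_n>1$, the lower bound in \eqref{twosided} is not an identity in any dimension.

The upper bounds come from symmetrizing $f$ and $f^{-1}$ at the same time. Spherical symmetrization of rings is due to Gehring \cite{g}, and differential inequalities for distribution functions are familiar from Talenti \cite{ta}. The examples in Theorem \ref{linear} build on Iwaniec's observation \cite{i} that rank-one oscillations can lower the linear dilatation (see also \cite{gi}), and on a lemma of M\"uller and \v Sver\'ak \cite{ms}.

\section{Notation and preliminary results}

Our reference for quasiconformal maps is \cite{va}. We write $|f'|$ for the operator norm of the derivative and $J_f$ for the Jacobian. A quasiconformal map is $K$-quasiconformal if the inequality $|f'|^n\le KJ_f$ holds a.e.\ for both $f$ and $f^{-1}$. The \emph{linear dilatation} is $H(f)=\operatorname{ess\,sup}|f'|\,|(f')^{-1}|$, and $f$ is always $H(f)^{n-1}$-quasiconformal.

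The hyperbolic metric has density $2/(1-|x|^2)$ in $\Bn$ and $1/x_n$ in $\Hn=\{x_n>0\}$. If $d_D(x)$ denotes the distance from $x$ to $\partial D$, the \emph{distance ratio metric} is
$$
j_D(x,y)=\log\left(1+\frac{|x-y|}{\min\{d_D(x),d_D(y)\}}\right).
$$
For a half-space $P$ we have $j_P\le\rho_P$ by \cite[Lemma 2.1]{gp}.

The substitution $x=e^ty$ identifies $\Rn\setminus\{0\}$ conformally with the cylinder $Z=S^{n-1}\times\R$. We regard $t$ as a function on $Z$, and write $\nabla_y$ for the gradient along the spheres. Let $S_+=\{y\in S^{n-1}:y_n>0\}$. Let $\mathcal Q$ be the class of quasiconformal homeomorphisms of $Z$ which are the identity outside $S_+\times\R$. Such maps preserve both ends of $Z$, and the $K$-quasiconformal ones correspond to $\Idk(\partial\Hn)$.

We use two facts about this model.
\begin{enumerate}
\item[(a)] If $f\in\Idk(\partial\Bn)$ and $d=\rho_{\Bn}(x,f(x))$, then conjugation by a M\"obius map of $\Bn$ onto $\Hn$ gives a $K$-quasiconformal $F\in\mathcal Q$ with $F(e_n,0)=(e_n,d)$.
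\item[(b)] The function $t=\log|x|$ is $1$-Lipschitz for $\rho_{\Hn}$. So if $F\in\mathcal Q$ and $t(F(z))-t(z)=d>0$, then $F$ is M\"obius conjugate to a map $f$ which is the identity outside $\Bn$ and has $\rho_{\Bn}(0,f(0))\ge d$.
\end{enumerate}

Put $\eta(y)=\max\{0,\arcsin y_n\}$. Then $\eta(e_n)=\pi/2$ and $|\nabla\eta|=1$ a.e.\ on $S_+$. For $b\in\R$ the \emph{shear}
$$
\Sigma_b(y,t)=(y,t+b\eta(y))
$$
belongs to $\mathcal Q$, is bilipschitz, preserves volume, and has inverse $\Sigma_{-b}$.

Let $V(r)$ be the area of a cap of angular radius $r$ in $S^{n-1}$, so that $V'(r)$ is a constant multiple of $\sin^{n-2}r$. Let $w\in W^{1,1}(S^{n-1})$, and suppose that for $\sigma$ in an interval $I$ the set $\{w>\sigma\}$ has area $V(r(\sigma))$ with $0<r(\sigma)\le\pi/2$. The coarea formula and the isoperimetric inequality on the sphere \cite{bz} give
\begin{equation}\label{iso}
\int_IV'(r(\sigma))\,d\sigma\le\int_{\{w\in I\}}|\nabla w| .
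\end{equation}

We now define $\kappa_n$. Let $T_\ell=\{(\tau,\sigma):0<\tau<\sigma<\ell\}$. Consider Borel functions $\theta_1,\theta_2:T_\ell\to(0,\pi/2]$, locally bounded away from $0$, such that $\theta_1$ is nonincreasing in $\sigma$ and $\theta_2$ is nondecreasing in $\tau$. The derivatives
$$
p=-\partial_\sigma\theta_1,\qquad q=\partial_\tau\theta_2
$$
exist a.e. We call the pair \emph{admissible} if, a.e.,
\begin{equation}\label{adm}
p^{n-1}q\ge\left(\frac{\sin\theta_1}{\sin\theta_2}\right)^{n-2},\qquad
p\,q^{n-1}\ge\left(\frac{\sin\theta_2}{\sin\theta_1}\right)^{n-2}.
\end{equation}
Multiplying these inequalities gives $pq\ge1$. Set
$$
c_n=\sup\{\ell:\ T_\ell\text{ carries an admissible pair}\},\qquad \kappa_n=\frac2\pi\,c_n .
$$

\begin{lemma}\label{smooth}
If $0<\ell<c_n$, then $T_\ell$ carries an admissible pair which is smooth and positive on $\overline T_\ell$ and satisfies $\theta_1=\theta_2=\pi/2$ on the diagonal $\tau=\sigma$.
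\end{lemma}

\begin{proof}
Take an admissible pair on a larger triangle. After a translation by $(\varepsilon,2\varepsilon)$ it is defined in a neighborhood of $\overline T_\ell$. The functions $h_i=\log\cot(\theta_i/2)$ are nonnegative and locally bounded, and $\cosh h_i=1/\sin\theta_i$. With $P=\partial_\sigma h_1=p/\sin\theta_1$ and $Q=-\partial_\tau h_2=q/\sin\theta_2$, condition \eqref{adm} becomes
\begin{equation}\label{admh}
\begin{aligned}
(P^{n-1}Q)^{1/n}&\ge(\cosh h_1\,\cosh^{n-1}h_2)^{1/n},\\
(PQ^{n-1})^{1/n}&\ge(\cosh^{n-1}h_1\,\cosh h_2)^{1/n}.
\end{aligned}
\end{equation}
The left sides are concave and increasing in $(P,Q)$. The right sides are convex in $(h_1,h_2)$, since $\log\cosh$ is convex. Moreover, the distributional derivative of a nondecreasing function is at least its pointwise derivative. By Jensen's inequality, \eqref{admh} therefore survives mollification of $h_1$ and $h_2$.

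After mollifying, subtract $h_1(\tau,\tau)$ from $h_1(\tau,\sigma)$ and $h_2(\sigma,\sigma)$ from $h_2(\tau,\sigma)$. This keeps $h_1,h_2$ nonnegative, does not change $P$ and $Q$, and does not increase the right sides of \eqref{admh}.
\end{proof}

\begin{lemma}\label{kappa}
We have $c_2=\pi^2/4$ and, for all $n\ge2$,
$$
\frac\pi2<c_n\le\min\left\{\frac{\pi^2}4,\ \frac\pi2\left(1+\frac1{\sqrt{n-1}}\right)\right\}.
$$
\end{lemma}

\begin{proof}
Write $s=\sigma-\tau$. For the upper bounds, let $\ell<c_n$ and take a pair as in Lemma \ref{smooth}.

\emph{First upper bound.} Let $k=\pi/(2\ell)$. Since $pq\ge1$,
$$
2\cos k\tau\,\sin k\sigma\le p\cos^2k\tau+q\sin^2k\sigma .
$$
The integral of the left side over $T_\ell$ is $\ell/k$. Since $\int p\,d\sigma\le\pi/2$ and $\int q\,d\tau\le\pi/2$, the integral of the right side is at most $\pi\ell/2$. Hence $\ell\le\pi^2/4$. For $n=2$ this value is attained by the pair
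$$
\theta_1=\frac\pi2\,\frac{\cos(2\sigma/\pi)}{\cos(2\tau/\pi)},\qquad
\theta_2=\frac\pi2\,\frac{\sin(2\tau/\pi)}{\sin(2\sigma/\pi)},
$$
for which $pq=1$.

\emph{Second upper bound.} Put $w_i=\theta_i+s-\pi/2$. Let $g(x)=n-1$ for $x>0$ and $g(x)=1$ for $x\le0$, and let $\Gamma(x)=xg(x)$. We claim that
$$
g(w_1)(1-p)+g(w_2)(1-q)\le0 .
$$
If $g(w_1)=g(w_2)$, this follows from $p+q\ge2\sqrt{pq}\ge2$. If $w_1>0\ge w_2$, then $\theta_1>\theta_2$, so $p^{n-1}q\ge1$ and hence $(n-1)p+q\ge n$. The remaining case is symmetric.

The claim says that $\partial_\sigma\Gamma(w_1)-\partial_\tau\Gamma(w_2)\le0$ a.e. As $w_1=w_2=0$ on the diagonal, integration over $T_\ell$ gives
$$
\int_0^\ell\Gamma(w_1(\tau,\ell))\,d\tau+\int_0^\ell\Gamma(w_2(0,\sigma))\,d\sigma\le0 .
$$
Since $w_i\ge s-\pi/2$, we get $\int_0^\ell\Gamma(s-\pi/2)\,ds\le0$. For $\ell>\pi/2$ this means $(n-1)(\ell-\pi/2)^2\le(\pi/2)^2$.

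\emph{Lower bound.} Put
$$
\Psi(x)=\int_0^x(\sin r)^{-(n-2)/(n-1)}\,dr,\qquad \lambda=(2/3)^{1/(n-1)},
$$
and define $\theta_*>0$ by $\Psi(\theta_*)=(1-\lambda)\Psi(\pi/2)$. Let $0<\delta\le\theta_*/4$ and $\ell=\pi/2+\delta/4$. We define a pair on four parts of $T_\ell$.

Where $\tau\ge\delta$ and $\sigma\le\ell-\delta$, let $\theta_1=\theta_2=\pi/2-s$, so that $p=q=1$.

Where $\tau<\delta$ and $\sigma\le\ell-\delta$, let
$$
\theta_2=\frac\pi2-s-\frac{\delta-\tau}2\ge\frac\delta4,\qquad
\Psi(\theta_1)=(1-\lambda)\Psi(\pi/2)+\lambda\Psi(\theta_2).
$$
Here $\theta_1\ge\max\{\theta_2,\theta_*\}$, $q=3/2$, and $p=\lambda(\sin\theta_1/\sin\theta_2)^{(n-2)/(n-1)}$. The first inequality in \eqref{adm} is an equality, and the second holds because $pq^{n-1}\ge1$.

Where $\tau\ge\delta$ and $\sigma>\ell-\delta$, use the reflection $(\tau,\sigma)\mapsto(\ell-\sigma,\ell-\tau)$ of the previous part, with $\theta_1$ and $\theta_2$ interchanged.

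In the remaining square let
$$
\theta_1=\theta_*\left(1-\frac{\sigma-\ell+\delta}{2\delta}\right),\qquad
\theta_2=\theta_*\left(1-\frac{\delta-\tau}{2\delta}\right).
$$
There $p=q\ge2$ and the ratio of the sines lies in $[1/2,2]$, so \eqref{adm} holds.

The required monotonicity also holds across the common edges of the four parts. Thus $c_n\ge\ell>\pi/2$.
\end{proof}

Finally, say that a matrix $A$ \emph{splits into} a finite set $\mathcal F$ if $\mathcal F$ arises from $\{A\}$ in finitely many steps, each replacing a matrix $B$ by $B+R$ and $B-R$ for some $R$ of rank one. The following is a special case of a lemma of M\"uller and \v Sver\'ak.

\begin{lemma}\label{mslemma}\cite[Lemmas 3.1 and 3.2]{ms}
Suppose that an $n\times n$ matrix $A$ splits into $\mathcal F$. Let $\Omega\subset\Rn$ be a bounded convex domain and let $\delta>0$. Then there is a Lipschitz map $u:\overline\Omega\to\Rn$ with $u(x)=Ax$ on $\partial\Omega$ and $\operatorname{dist}(u',\mathcal F)<\delta$ a.e.
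\end{lemma}

\section{Proofs of main results}

The first lemma produces an admissible pair from a map. The second goes in the opposite direction.

\begin{lemma}\label{symm}
Let $G\in\mathcal Q$, $u=t\circ G$ and $v=t\circ G^{-1}$. Suppose that, for some $\Lambda>0$,
\begin{equation}\label{slice}
|\nabla_yu|^n\le\Lambda^nJ_G,\qquad|\nabla_yv|^n\le\Lambda^nJ_{G^{-1}}\qquad\text{a.e.}
\end{equation}
Then $u(z)-t(z)\le c_n\Lambda$ for all $z\in Z$.
\end{lemma}

\begin{proof}
After a translation in $t$ we may assume that $z=(y_0,0)$ and $G(z)=(y_1,d)$ with $d>0$. For $(\tau,\sigma)\in T_d$ put
$$
E_1=\{y:u(y,\tau)>\sigma\},\qquad E_2=\{y:v(y,\sigma)<\tau\}.
$$
These sets are open. They lie in $S_+$, because $\tau<\sigma$ and $G$ is the identity outside $S_+\times\R$.

They are also nonempty. Indeed, $G^{-1}$ maps the ray $\{y_1\}\times[d,\infty)$ to a curve from $z$ to the end $t=+\infty$. This curve meets the sphere $t=\tau$, and $u\ge d$ on it. For $E_2$, use the image of $\{y_0\}\times(-\infty,0]$ under $G$.

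Define $\theta_i(\tau,\sigma)\in(0,\pi/2]$ by $V(\theta_i)=|E_i|$. By Fatou's lemma these functions are lower semicontinuous, so they are locally bounded away from $0$. Clearly $\theta_1$ is nonincreasing in $\sigma$ and $\theta_2$ is nondecreasing in $\tau$. Let $p$ and $q$ be their derivatives, as in Section 2.

For a Borel set $B\subset T_d$ let $A_B=\{\zeta\in Z:(t(\zeta),u(\zeta))\in B\}$, so that $G(A_B)=\{\zeta:(v(\zeta),t(\zeta))\in B\}$. Consider the measures
$$
\nu_1(B)=|A_B|,\qquad\nu_2(B)=|G(A_B)|=\int_{A_B}J_G .
$$
By Fubini's theorem, $\nu_1$ is the integral over $\tau$ of the Stieltjes measures of the functions $\sigma\mapsto-V(\theta_1(\tau,\sigma))$. Its absolutely continuous part therefore has density $V'(\theta_1)p$. In the same way, that of $\nu_2$ has density $V'(\theta_2)q$.

Let $B\subset T_d$ be a square with sides parallel to the axes. For a.e.\ $\tau$ the function $u(\cdot,\tau)$ belongs to $W^{1,1}(S^{n-1})$. By \eqref{iso}, \eqref{slice} and H\"older's inequality,
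$$
\iint_BV'(\theta_1)\,d\tau\,d\sigma\le\int_{A_B}|\nabla_yu|
\le\Lambda\int_{A_B}J_G^{1/n}\le\Lambda\,\nu_1(B)^{1-1/n}\nu_2(B)^{1/n}.
$$
Divide by the area of $B$ and shrink $B$ to a point. The differentiation theorem for measures gives, a.e.,
$$
V'(\theta_1)\le\Lambda\bigl(V'(\theta_1)p\bigr)^{1-1/n}\bigl(V'(\theta_2)q\bigr)^{1/n},
$$
that is,
$$
\Lambda^np^{n-1}q\ge(\sin\theta_1/\sin\theta_2)^{n-2}.
$$
The same argument, applied to $-v$ on the spheres $t=\sigma$, gives
$$
\Lambda^npq^{n-1}\ge(\sin\theta_2/\sin\theta_1)^{n-2}.
$$
Hence the functions $\theta_i(\Lambda\tau,\Lambda\sigma)$ form an admissible pair on $T_{d/\Lambda}$, and $d\le c_n\Lambda$.
\end{proof}

\begin{lemma}\label{build}
If $0<d<c_n$, there is a bilipschitz map $G\in\mathcal Q$ which satisfies \eqref{slice} with $\Lambda=1$ and increases $t$ by $d$ at some point.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ with $\ell=d+2\varepsilon<c_n$, and take a pair as in Lemma \ref{smooth}. Let $\gamma\in(0,1]$ be a lower bound for $\theta_1,\theta_2,p,q$ on $\overline T_\ell$. Choose an upper bound $M\ge1$ for $p$ and $q$ with $M\gamma^{n-1}\ge(\sin\gamma)^{2-n}$. Let $\chi(x)=\min\{1,\max\{x,0\}\}$. On the half-plane $\Pi=\{\tau\le\sigma\}$ put
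$$
\theta^*=\frac\pi2-M(\sigma-\tau)+M\ell\left[\chi\Bigl(\frac\tau\varepsilon\Bigr)-\chi\Bigl(\frac{\sigma-\ell+\varepsilon}\varepsilon\Bigr)\right].
$$
The bracket is nonnegative on the diagonal, and nonpositive where $\tau\le0$ or $\sigma\ge\ell$. In particular $\theta^*\le\min\{\theta_1,\theta_2\}$ on the sides $\tau=0$ and $\sigma=\ell$ of the triangle. Also $-\partial_\sigma\theta^*\ge M$ and $\partial_\tau\theta^*\ge M$.

Replace $\theta_i$ by $\min\{\theta_i,\theta^*\}$ on $\overline T_\ell$, and extend it by $\theta^*$ to the rest of $\Pi$. We keep the notation $\theta_1,\theta_2,p,q$. The new functions are Lipschitz, equal $\pi/2$ on the diagonal, and have $p,q\ge\gamma$. Where $\theta^*<\gamma$ they both equal $\theta^*$, and elsewhere they lie in $[\gamma,\pi/2]$. So on $\Omega=\{\theta^*>0\}$ the ratio of their sines lies between $\sin\gamma$ and $1/\sin\gamma$.

At almost every point of $\Omega$, either the pair is unchanged or one of $p,q$ is at least $M$. In the second case both left sides in \eqref{adm} are at least $M\gamma^{n-1}$. Thus \eqref{adm} holds a.e.\ in $\Omega$.

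The maps $(\tau,\sigma)\mapsto(\theta_1,\tau)$ and $(\tau,\sigma)\mapsto(\theta_2,\sigma)$ are bilipschitz homeomorphisms of $\Pi$ onto $(-\infty,\pi/2]\times\R$. They have Jacobians $p$ and $q$, and both carry $\overline\Omega$ onto $[0,\pi/2]\times\R$. For $\xi\in S^{n-2}$ and $(\tau,\sigma)\in\overline\Omega$ define
$$
G\bigl((\xi\sin\theta_1,\cos\theta_1),\tau\bigr)=\bigl((\xi\sin\theta_2,\cos\theta_2),\sigma\bigr),
$$
and extend $G$ by the identity. The stretching in the $\xi$ directions is $\sin\theta_2/\sin\theta_1$, which is bounded above and below. Hence $G$ is a bilipschitz map in $\mathcal Q$. At corresponding points,
$$
J_G=\frac qp\left(\frac{\sin\theta_2}{\sin\theta_1}\right)^{n-2},\qquad|\nabla_yu|=\frac1p,\qquad|\nabla_yv|=\frac1q .
$$
So \eqref{adm} is exactly \eqref{slice} with $\Lambda=1$. Finally $(\varepsilon,\ell-\varepsilon)\in\Omega$, and there $\sigma-\tau=d$.
\end{proof}

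\begin{nonsec}{\bf Proof of Theorem \ref{main}.}
The assertions on the size of $\kappa_n$ are Lemma \ref{kappa}. Put $L=K^{1/n}$.

For $b=L-1/L$, the derivative of $\Sigma_b$ on $S_+\times\R$ has singular values $L,1,\dots,1,1/L$. Hence $\Sigma_b$ is $K$-quasiconformal. It maps $(e_n,0)$ to $(e_n,\pi b/2)$, which proves the lower bound in \eqref{twosided}.

For the upper bound, let $F\in\mathcal Q$ be $K$-quasiconformal with $F(e_n,0)=(e_n,d)$. For $b>0$ put $G=\Sigma_b\circ F\circ\Sigma_b$. Then
$$
G(e_n,-\pi b/2)=(e_n,d+\pi b/2).
$$
The map $\Sigma_b$ stretches vectors tangent to the spheres by a factor of at most $\sqrt{1+b^2}$. The gradient of $t\circ\Sigma_b$ has length at most $\sqrt{1+b^2}$. Since $\Sigma_b$ preserves volume,
$$
|\nabla_y(t\circ G)|\le(1+b^2)\,|F'|\circ\Sigma_b\le(1+b^2)L\,J_G^{1/n}\qquad\text{a.e.}
$$
The same holds for $G^{-1}=\Sigma_{-b}\circ F^{-1}\circ\Sigma_{-b}$. Lemma \ref{symm} gives
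$$
d+\pi b\le\frac\pi2\,\kappa_nL(1+b^2).
$$
The choice $b=1/(\kappa_nL)$ yields the upper bound in \eqref{twosided}.

It remains to prove \eqref{limit}. Let $0<d<c_n$ and take $G$ from Lemma \ref{build}. For $\lambda\ge1$ let $G_\lambda$ be the conjugate of $G$ by $(y,t)\mapsto(y,\lambda t)$. This leaves the Jacobian unchanged. It multiplies the block $\nabla_yu$ of the derivative by $\lambda$, and the other blocks by $1$ or $1/\lambda$. As $G$ is bilipschitz, there are $C,C'$ independent of $\lambda$ such that, at corresponding points,
$$
|G_\lambda'|\le\lambda|\nabla_yu|+C\le(\lambda+C')J_{G_\lambda}^{1/n}.
$$
The same holds for the inverse. Thus $G_\lambda$ is $(\lambda+C')^n$-quasiconformal, and it increases $t$ by $\lambda d$ at some point. Therefore $\liminf_{K\to\infty}\Delta_n(K)/K^{1/n}\ge d$. Letting $d\to c_n$ and using \eqref{twosided}, we obtain \eqref{limit}.
\hfill$\Box$
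\end{nonsec}

\begin{nonsec}{\bf Proof of Theorem \ref{uniform}.}
The lower bound is that of \eqref{twosided}. For the upper bound we may assume $K>1$, since $\Delta_n$ is nondecreasing. Put $\varepsilon=n^{-1}\log K$ and $\delta=\log\kappa_n$.

Let $F\in\mathcal Q$ be $K$-quasiconformal with $F(e_n,0)=(e_n,d)$. Its conjugate by the translation $t\mapsto t+jd$ maps $(e_n,jd)$ to $(e_n,(j+1)d)$. Composing these conjugates for $j=0,\dots,N-1$ shows that $N\Delta_n(K)\le\Delta_n(K^N)$. By \eqref{twosided},
\begin{equation}\label{iterate}
N\Delta_n(K)\le\pi\sinh(N\varepsilon+\delta),\qquad N=0,1,2,\dots
\end{equation}

Define $r>0$ by $r-\tanh r=\delta$. Write $\tanh r=N\varepsilon+a$ with an integer $N\ge0$ and $0\le a<\varepsilon$, and put $b=\varepsilon-a$. Multiply \eqref{iterate} for $N$ by $\sinh b$, multiply \eqref{iterate} for $N+1$ by $\sinh a$, and add. This gives
\begin{align*}
\bigl(N\sinh b+(N+1)\sinh a\bigr)\Delta_n(K)
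&\le\pi\bigl(\sinh b\,\sinh(r-a)+\sinh a\,\sinh(r+b)\bigr)\\
&=\pi\sinh r\,\sinh\varepsilon .
\end{align*}
The factor on the left is at least $Nb+(N+1)a=\tanh r$. Hence the theorem holds with $C_n=\cosh r$.

Since $\delta\le\log(\pi/2)<0.452<1.32-\tanh1.32$, we have $C_n<\cosh1.32<2.01$. Since $\delta\le(n-1)^{-1/2}$ and $r-\tanh r\sim r^3/3$ as $r\to0$, we have $C_n=1+O(n^{-1/3})$.
\hfill$\Box$
\end{nonsec}

\begin{remark}\label{compare}
(1). The proof of Theorem \ref{vzthm} in \cite{vz} uses only the outer dilatation of the map. It therefore applies, after conjugation, to the map which equals $(x_1,\dots,x_{n-1},x_n/K)$ on $\Hn$ and is the identity elsewhere. This map has outer dilatation $K$ and displacement $\log K$. Hence $B_n(K)\ge\log K$ for all $n$. The factor $1/n$ in Theorem \ref{uniform} thus depends on using both $f$ and $f^{-1}$.

(2). The estimate $\varphi_{1/K,n}(r)\le r^\beta$, $\beta=K^{1/(n-1)}$, from \cite[Section 7]{vu88} gives $B_n(K)\ge\log(2^\beta-1)$. So the ratio of our bounds to $B_n(K)$ tends to $0$ both as $n\to\infty$ and as $K\to\infty$. We do not claim that they are smaller than $B_n(K)$ for every pair $(n,K)$.
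\end{remark}

\begin{nonsec}{\bf Proof of Theorem \ref{convex}.}
Name the points $x$ and $f(x)$ as $x_1,x_2$ so that $d_D(x_1)\le d_D(x_2)$. Let $P\supset D$ be a supporting half-space at a boundary point nearest to $x_1$. Then $d_P(x_1)=d_D(x_1)$ and $f\in\Idk(\partial P)$. Therefore
$$
j_D(x_1,x_2)=\log\left(1+\frac{|x_1-x_2|}{d_P(x_1)}\right)\le j_P(x_1,x_2)\le\rho_P(x_1,x_2)\le\Delta_n(K).
$$
Sharpness follows from fact (a) of Section 2, since $j_{\Hn}(e_n,e^de_n)=d$.
\hfill$\Box$
\end{nonsec}

For Theorem \ref{linear} we need an algebraic lemma. For an invertible matrix $A$ let $\beta(A)=\max\{i-j:A_{ij}\ne0\}$. We call the diagonal $i-j=\beta(A)$ the \emph{lowest diagonal} of $A$.

\begin{lemma}\label{split}
Every $A\in SL_n(\R)$ splits into a finite set of matrices $A'\in SL_n(\R)$ with $\beta(A')+\beta(A'^{-1})\le n$.
\end{lemma}

\begin{proof}
Write $B=A^{-1}$ and suppose that $\beta(A)+\beta(B)>n$. Choose nonzero entries $A_{ij}$ and $B_{kl}$ on the lowest diagonals. Then $i-j+k-l>n$, so $l<i$ and $j<k$. Let $X_r=\operatorname{span}\{e_1,\dots,e_r\}$, and put
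$$
U=X_{j-1}+BX_{l-1},\qquad W=X_{k-1}\cap BX_{i-1}.
$$
Since $AX_{j-1}\subset X_{i-1}$ and $BX_{l-1}\subset X_{k-1}$, we have $U\subset W$. Moreover,
$$
\dim W\ge i+k-2-n>j+l-2\ge\dim U .
$$
Choose $x_0\in W\setminus U$, and let $x_1=e_j$ and $x_2=Be_l$.

The linear map $x\mapsto((Ax)_i,\ x\cdot e_k)$ vanishes on $W$. It takes the value $(A_{ij},0)$ at $x_1$ and the value $(0,B_{kl})$ at $x_2$. So $x_0,x_1,x_2$ are linearly independent modulo $U$. Hence there is a vector $\nu\perp U$ with
$$
\nu\cdot x_1=\nu\cdot x_2=1,\qquad\nu\cdot x_0=-2 .
$$
Put $w=x_0+x_1+x_2$. Then $\nu\cdot w=0$, $w\in X_k$ and $Aw\in X_i$. The matrices
$$
A_\pm=A(I\pm w\nu^{T}),\qquad A_\pm^{-1}=(I\mp w\nu^{T})B
$$
have determinant $1$, and $A_\pm=A\pm R$ with $R$ of rank one.

The matrix $A_\pm$ differs from $A$ only in positions $(r,s)$ with $r\le i$ and $s\ge j$. The matrix $A_\pm^{-1}$ differs from $B$ only in positions with $r\le k$ and $s\ge l$. Also
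$$
(A_\pm)_{ij}=A_{ij}\pm A_{ij},\qquad(A_\pm^{-1})_{kl}=B_{kl}\mp B_{kl}.
$$
So, for either sign, one of the two chosen entries becomes zero, and no other entry on or below the two lowest diagonals changes. Either $\beta(A)+\beta(A^{-1})$ decreases, or it stays the same and the number of nonzero entries on these diagonals decreases. The procedure therefore stops after finitely many steps.
\end{proof}

\begin{nonsec}{\bf Proof of Theorem \ref{linear}.}
The upper bound follows from \eqref{twosided} with $K=H(f)^{n-1}$.

Below, $C$ denotes constants depending only on $n$. Let $E$ be the matrix with a $1$ in position $(n,1)$ and zeros elsewhere. Apply Lemma \ref{split} to $I+E$, obtaining a finite set $\mathcal F$. For $\lambda\ge1$, conjugation by $\operatorname{diag}(\lambda,\lambda^2,\dots,\lambda^n)$ multiplies the entry in position $(i,j)$ by $\lambda^{i-j}$. Hence $I+\lambda^{n-1}E$ splits into the conjugate set $\mathcal F_\lambda$. Every $A\in\mathcal F_\lambda$ has determinant $1$ and satisfies
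\begin{equation}\label{small}
|A|\,|A^{-1}|\le C\lambda^{\beta(A)+\beta(A^{-1})}\le C\lambda^n .
\end{equation}

On $\R^{n-1}\times\R$ consider the homeomorphism
$$
F_0(y,t)=(y,\ t+\lambda^{n-1}\psi(y)),\qquad\psi(y)=\max\{0,\ 1-\max_j|y_j|\}.
$$
The cube $[-1,1]^{n-1}$ is a union of $2(n-1)$ pyramids with vertex $0$, on each of which $\psi$ is affine with $|\nabla\psi|=1$. Let $\Omega$ be the product of the interior of one pyramid with an interval $(m,m+1)$, $m\in\mathbb Z$. On $\Omega$ the map $F_0$ is affine, and its derivative is orthogonally conjugate to $I+\lambda^{n-1}E$.

By Lemma \ref{mslemma} with a small $\delta$, and by \eqref{small}, there is a Lipschitz map $F$ on $\overline\Omega$ which equals $F_0$ on $\partial\Omega$ and satisfies
$$
J_F>0,\qquad|F'|\,|(F')^{-1}|\le C\lambda^n\qquad\text{a.e.}
$$
This map is quasiregular and nonconstant, hence open, discrete and sense-preserving by Reshetnyak's theorem \cite[Chapter I]{ri}. Its degree is $1$ on $F_0(\Omega)$ and $0$ outside $F_0(\overline\Omega)$. It is therefore a homeomorphism of $\overline\Omega$ onto $F_0(\overline\Omega)$.

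Make this replacement in every $\Omega$, and keep $F=F_0$ elsewhere. The resulting map $F$ is a Lipschitz homeomorphism with $H(F)\le C\lambda^n$. It is the identity outside $[-1,1]^{n-1}\times\R$. On the line $y=0$ it agrees with $F_0$, so there it increases $t$ by $\lambda^{n-1}$.

Fix a smooth embedding of the cube into $S_+$, and use it to transfer $F$ to $Z$, leaving $t$ unchanged. We get a map in $\mathcal Q$ with linear dilatation at most $C\lambda^n$ which increases $t$ by $\lambda^{n-1}$ at some point. Given a large $H$, choose $\lambda$ with $C\lambda^n=H$ and apply fact (b) of Section 2.
\hfill$\Box$
\end{nonsec}

\begin{thebibliography}{AVV}

\bibitem[AV]{av} G. D. Anderson and M. K. Vamanamurthy, An extremal displacement mapping in $n$-space, in: Complex Analysis, Joensuu 1978, Lecture Notes in Math. 747, Springer, 1979, 1--9.

\bibitem[AVV]{avv} G. D. Anderson, M. K. Vamanamurthy and M. Vuorinen, Conformal Invariants, Inequalities, and Quasiconformal Maps, Wiley, 1997.

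\bibitem[BZ]{bz} Yu. D. Burago and V. A. Zalgaller, Geometric Inequalities, Springer, 1988.

\bibitem[G]{g} F. W. Gehring, Symmetrization of rings in space, Trans. Amer. Math. Soc. 101 (1961), 499--519.

\bibitem[GI]{gi} F. W. Gehring and T. Iwaniec, The limit of mappings with finite distortion, Ann. Acad. Sci. Fenn. Math. 24 (1999), 253--264.

\bibitem[GP]{gp} F. W. Gehring and B. P. Palka, Quasiconformally homogeneous domains, J. Analyse Math. 30 (1976), 172--199.

\bibitem[I]{i} T. Iwaniec, The failure of lower semicontinuity for the linear dilatation, Bull. London Math. Soc. 30 (1998), 55--61.

\bibitem[K]{k} J. Krzy\.z, On the extremal problem of F. W. Gehring, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 16 (1968), 99--101.

\bibitem[MV]{mv} V. Manojlovi\'c and M. Vuorinen, On quasiconformal maps with identity boundary values, Trans. Amer. Math. Soc. 363 (2011), 2467--2479.

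\bibitem[MS]{ms} S. M\"uller and V. \v Sver\'ak, Convex integration for Lipschitz mappings and counterexamples to regularity, Ann. of Math. (2) 157 (2003), 715--742.

\bibitem[R]{ri} S. Rickman, Quasiregular Mappings, Springer, 1993.

\bibitem[Ta]{ta} G. Talenti, Elliptic equations and rearrangements, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.

\bibitem[Te]{t} O. Teichm\"uller, Ein Verschiebungssatz der quasikonformen Abbildung, Deutsche Math. 7 (1944), 336--343.

\bibitem[Va]{va} J. V\"ais\"al\"a, Lectures on $n$-Dimensional Quasiconformal Mappings, Lecture Notes in Math. 229, Springer, 1971.

\bibitem[Vu1]{vu84} M. Vuorinen, A remark on the maximal dilatation of a quasiconformal mapping, Proc. Amer. Math. Soc. 92 (1984), 505--508.

\bibitem[Vu2]{vu88} M. Vuorinen, Conformal Geometry and Quasiregular Mappings, Lecture Notes in Math. 1319, Springer, 1988.

\bibitem[VZ]{vz} M. Vuorinen and X. Zhang, Distortion of quasiconformal mappings with identity boundary values, arXiv:1203.0427.

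\bibitem[ZR]{zr} Q. Zhou and A. Rasila, Teichm\"uller's problem for Gromov hyperbolic domains, arXiv:2010.11542.

\end{thebibliography}

\end{document}
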